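\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\su}{\subseteq}
\newcommand{\Dn}{\Delta^2_n}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[Topological embeddings into random 2-complexes]{A short proof of the threshold for topological embeddings into random 2-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Farber and Nowik proved that $p_0p_1^3p_2^2=\frac1n$ is the threshold for a multi-parameter random 2-complex to contain a homeomorphic copy of any given 2-complex $S$. We give a short self-contained proof of their theorem.

The main step is to subdivide $S$ so that every subcomplex has at most $3+\epsilon$ edges and $2+\epsilon$ triangles per vertex. The original proof does this by solving two extremal problems for domains in the triangular lattice. We use a different subdivision, for which both bounds follow from counting the edges in a subgraph of a path.

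In the other direction, we replace Gao's enumeration of triangulated surfaces by an elementary estimate.
\end{abstract}

\maketitle

\section{Introduction}\label{int}

Random simplicial complexes are the higher dimensional counterparts of random graphs, and a basic question about them is which spaces they contain. In the model of Linial and Meshulam \cite{lm}, a random 2-complex has all edges on $n$ vertices, and only its triangles are random. In the multi-parameter model of Costa and Farber \cite{cf1}, vertices, edges and triangles are all random, with respective probabilities $p_0,p_1,p_2$.

For the Linial-Meshulam model, Cohen, Costa, Farber and Kappeler \cite{cc} showed that any fixed 2-complex $S$ embeds topologically, with probability tending to 1, when $p_2\geq n^{-1/2+\epsilon}$. Gundert and Wagner \cite{gw} weakened the assumption to $p_2\geq cn^{-1/2}$, with $c$ depending on $S$. Both arguments leave the edges of $S$ undivided, which is no longer possible in general when edges are scarce. Farber and Nowik \cite{fn} determined the multi-parameter threshold, $p_0p_1^3p_2^2=\frac1n$. Theirs is the only proof of this theorem that we know of. Most of it (Sections 4--6 of \cite{fn}) goes into bounding the density of the subcomplexes of a fine lattice subdivision of $S$. This is done by passing to complementary domains, reducing these to hexagons by local moves, and applying the isoperimetric inequality, once for triangles and once for edges.

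In this note we prove the full theorem of \cite{fn}, replacing that analysis by the single count of Section \ref{ct}. We take the barycentric subdivision of $S$ and refine it only along the segments joining the center of each triangle to the midpoints of its sides. The density problem then becomes one-dimensional.

The subdivision itself is known from extremal hypergraph theory. With one new vertex on each segment it is the one used by Keevash, Long, Narayanan and Scott \cite{klns}. Sankar \cite{s}, building on \cite{kptz}, allows paths of unspecified length in place of the segments. Its building block, the double cone over a path, goes back to Brown, Erd\H{o}s and S\'os \cite{bes} and is also the basis of \cite{gw}. Our contribution is the observation that, with long paths of fixed length, this subdivision satisfies both density bounds required in \cite{fn}, for an elementary reason.

The two probabilistic steps, a second moment estimate and a union bound, follow the plan of \cite{fn}. There they rest on a containment theorem from \cite{cf2} and on Gao's asymptotic enumeration of triangular maps \cite{g}. We prove what is needed of both directly, by standard methods.

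\section{Background}\label{bg}

In this section we recall the model and prove a criterion for simplicial embeddability. All complexes are finite, and $f_i(T)$ is the number of $i$-dimensional simplices of $T$. We write a.a.s.\ for ``with probability tending to 1 as $n\to\infty$''.

Let $\Dn$ be the complete 2-complex on $[n]=\{1,\dots,n\}$, and let $p_0,p_1,p_2\in[0,1]$ be functions of $n$. Form a random set $X$ of simplices by selecting each $i$-simplex of $\Dn$ with probability $p_i$, all choices being independent. The random complex $Y$ consists of those simplices all of whose nonempty faces, including the simplex itself, are in $X$. A subcomplex $T\su\Dn$ lies in $Y$ exactly when it lies in $X$, and this has probability
$$w(T)=p_0^{f_0(T)}p_1^{f_1(T)}p_2^{f_2(T)}.$$
We use the notation $w(T)$ for abstract complexes as well.

The following is a form of Theorem 1(B) of \cite{cf2}.

\begin{lemma}\label{sm}
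Let $K$ be a fixed 2-complex. Suppose that $\rho=\rho(n)$ satisfies $n\rho\to\infty$, and that $w(T)\geq\rho^{f_0(T)}$ for every subcomplex $T\su K$. Then $K$ a.a.s.\ embeds simplicially into $Y$.
\end{lemma}

\begin{proof}
Let $V$ be the vertex set of $K$, let $m=|V|$ and $N=\lfloor n/m\rfloor$, and take $n$ large enough that $N\rho>0$. Fix disjoint sets $A_x\su[n]$ of size $N$, one for each $x\in V$. Consider the $N^m$ injections $\phi:V\to[n]$ with $\phi(x)\in A_x$ for all $x$, and let $Z$ count those with $\phi(K)\su Y$. Then $\E Z=N^mw(K)>0$.

For $W\su V$, let $K_W$ be the subcomplex of $K$ induced on $W$. At most $N^{2m-|W|}$ pairs $(\phi,\psi)$ agree precisely on $W$. Since the $A_x$ are disjoint, such a pair has $\phi(K)\cap\psi(K)=\phi(K_W)$. So both copies lie in $Y$ with probability $w(K)^2/w(K_W)\leq w(K)^2\rho^{-|W|}$. Therefore
$$\frac{\E Z^2}{(\E Z)^2}\leq\sum_{W\su V}(N\rho)^{-|W|}=\Big(1+\frac1{N\rho}\Big)^m\longrightarrow 1.$$
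By the Cauchy-Schwarz inequality, $\PP(Z>0)\geq(\E Z)^2/\E Z^2$, and the lemma follows.
\end{proof}

\section{Statement of result}\label{sr}

We prove the following, which is Theorem 3.1 of \cite{fn}.

\begin{thm}[Farber and Nowik]\label{t1}
Let $Y$ be the random 2-complex with parameters $p_0,p_1,p_2$.
\begin{enumerate}
\item Suppose $np_0p_1^{3+\epsilon}p_2^{2+\epsilon}\to\infty$ for a fixed $\epsilon>0$. Then for each 2-complex $S$ there is a subdivision $S'$, independent of $n$, which a.a.s.\ embeds simplicially into $Y$. Hence $S$ a.a.s.\ embeds topologically into $Y$.
\item Suppose $np_0p_1^3p_2^2\to0$. Then a.a.s.\ there is no topological embedding of the torus into $Y$.
\end{enumerate}
\end{thm}

Substituting powers of $n$, and taking $\epsilon$ small, gives Corollary 3.2 of \cite{fn}.

\begin{cor}\label{t2}
Let $p_i=n^{-\alpha_i}$ with fixed $\alpha_i\geq0$. The conclusion of Theorem \ref{t1}(1) holds if $\alpha_0+3\alpha_1+2\alpha_2<1$, and that of Theorem \ref{t1}(2) holds if $\alpha_0+3\alpha_1+2\alpha_2>1$.
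\end{cor}

We now describe the subdivision. The barycentric subdivision of $S$ has three kinds of vertices: the original vertices, which we call \emph{corners}, the \emph{midpoints} of edges, and the \emph{centers} of triangles. A \emph{spoke} is a segment joining the center of a triangle of $S$ to the midpoint of one of its sides. If that side is $ab$, then the spoke lies in exactly two triangles of the barycentric subdivision, whose third vertices are $a$ and $b$. Each triangle of the barycentric subdivision contains exactly one spoke.

Given $k\geq1$, place $k$ new vertices, called \emph{beads}, in the interior of every spoke, and join each bead to the two corners $a,b$ belonging to its spoke. This defines a subdivision $S_k$ of $S$, shown in Figure \ref{f1}. Each spoke has become a path of $k+1$ edges, which we call \emph{spoke edges}.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=1.3]
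\foreach \r in {0,120,240}{
 \begin{scope}[rotate=\r]
 \draw (0,0)--(210:2)--(330:2);
 \draw[line width=1.8pt] (0,0)--(0,-1);
 \fill (210:2) circle(2pt);
 \end{scope}}
\node[below] at (210:2) {$a$};
\node[below] at (330:2) {$b$};
\draw[->,line width=1.5pt] (2,0.3)--(3,0.3);
\begin{scope}[shift={(5,0)}]
\foreach \r in {0,120,240}{
 \begin{scope}[rotate=\r]
 \draw (0,0)--(210:2)--(330:2);
 \draw[line width=1.8pt] (0,0)--(0,-1);
 \foreach \t in {-0.25,-0.5,-0.75}{
  \draw (210:2)--(0,\t)--(330:2);
  \filldraw[fill=white] (0,\t) circle(1.6pt);}
 \fill (210:2) circle(2pt);
 \end{scope}}
\node[below] at (210:2) {$a$};
\node[below] at (330:2) {$b$};
\end{scope}
\end{tikzpicture}
\end{center}
\caption{A triangle of $S$ in the barycentric subdivision and in $S_3$. Spokes are bold, corners are black, and beads are white.}\label{f1}
\end{figure}

\begin{prop}\label{m}
For every 2-complex $S$, every $k\geq1$ and every subcomplex $T\su S_k$,
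$$f_1(T)\leq\Big(3+\frac1k\Big)f_0(T)\qquad\text{and}\qquad f_2(T)\leq\Big(2+\frac2k\Big)f_0(T).$$
\end{prop}

Proposition \ref{m} is proved in Section \ref{ct}. To deduce Theorem \ref{t1}(1), fix $k\geq2/\epsilon$ and put $\rho=p_0p_1^{3+\epsilon}p_2^{2+\epsilon}$. Since $p_1,p_2\leq1$, the proposition gives $w(T)\geq\rho^{f_0(T)}$ for every $T\su S_k$. By assumption $n\rho\to\infty$, so Lemma \ref{sm} applies to $S'=S_k$. Theorem \ref{t1}(2) is proved in Section \ref{ne}.

\section{Counting edges and triangles}\label{ct}

\begin{proof}[Proof of Proposition \ref{m}]
Let $T$ contain $\beta$ beads and $s$ spoke edges. We claim that
\begin{equation}\label{path}
s\leq\Big(1+\frac1k\Big)\beta.
\end{equation}
It suffices to check this on each spoke. If $T$ contains all $k$ beads of the spoke, the bound holds because the spoke has only $k+1$ edges. Otherwise, choose a bead of the spoke which is not in $T$, and direct all edges of the spoke towards it. Each of these edges that lies in $T$ points to a bead of $T$, and no two of them point to the same bead. So on this spoke $T$ has at most as many edges as beads. This proves \eqref{path}.

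Every triangle of $S_k$ contains a spoke edge, and every spoke edge lies in two triangles. So
$$f_2(T)\leq2s\leq\Big(2+\frac2k\Big)f_0(T).$$
Every edge other than a spoke edge joins a corner to a bead, a midpoint or a center. A bead or a midpoint is adjacent to two corners, and a center to three. So
\[
f_1(T)\leq s+2\beta+3\big(f_0(T)-\beta\big)\leq3f_0(T)+\frac\beta k\leq\Big(3+\frac1k\Big)f_0(T).\qedhere
\]
\end{proof}

The proof of Theorem \ref{t1}(1) is now complete.

\subsection*{Discussion}
In a lattice subdivision, the ratio $1:3:2$ of vertices, edges and triangles is an average over a planar region, so one has to control the boundary of an arbitrary such region. In $S_k$ the same ratio is visible at each bead. Adding a bead adds one spoke edge, two edges to corners, and two triangles, and so it multiplies the expected number of embeddings by about $np_0p_1^3p_2^2$. The only excess comes from the fact that a spoke has one more edge than it has beads. A subcomplex can have this excess only if it contains all $k$ beads of the spoke. The large degrees of the corners do not matter, since no edge or triangle is ever charged to a corner.

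\section{Topological non-embeddability}\label{ne}

In this section we prove Theorem \ref{t1}(2). The first lemma, which reduces the problem to subcomplexes, is Lemma 7.1 of \cite{fn}. We include its proof, which is essentially the one given there.

\begin{lemma}\label{l1}
The image of a topological embedding $h$ of a closed surface $F$ into a 2-complex $Y$ is a subcomplex of $Y$.
\end{lemma}

\begin{proof}
Let $\sigma$ be an open triangle of $Y$. It is an open subset of $Y$, so $h^{-1}(\sigma)$ is open in $F$. The set $h(F)\cap\sigma$ is therefore open in $\sigma$, by invariance of domain, and it is closed in $\sigma$, by compactness of $F$. So $h(F)$ contains every open triangle that it meets. A disc cannot be embedded in a graph, so no nonempty open subset of $F$ is mapped into the 1-skeleton of $Y$. Thus the union of the open triangles contained in $h(F)$ is dense in $h(F)$, and $h(F)$ is the union of their closures.
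\end{proof}

Recall that in a complex homeomorphic to a closed surface, every edge lies in two triangles and the link of every vertex is a cycle. For the torus we thus have $2f_1=3f_2$ and $f_0-f_1+f_2=0$. So a triangulated torus with $v$ vertices has $3v$ edges and $2v$ triangles.

The next lemma takes the place of Gao's theorem. Its proof combines two classical devices: the tree-cotree decomposition (see \cite{e}), and the encoding of a walk around a tree by brackets (see \cite{wl}).

\begin{lemma}\label{l2}
Up to isomorphism, there are at most $2^{10v}$ triangulations of the torus with $v$ vertices.
\end{lemma}

\begin{proof}
Let $F$ be such a triangulation, so that $v\geq3$, and orient it. Choose a spanning tree $\Gamma$ of its 1-skeleton, and cut $F$ open along the $v-1$ edges of $\Gamma$. A thin neighborhood of $\Gamma$ is a disc, so the result is a connected surface $M$ with one boundary circle. This circle has $2v-2$ sides and runs once around $\Gamma$.

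The $2v$ triangles of $M$ are connected to one another across the $2v+1$ uncut edges. Choose $2v-1$ of these edges which form a spanning tree of the dual graph of $M$, and cut along the other two. We are left with $2v$ triangles glued in the pattern of a tree, that is, with a $(2v+2)$-gon $P$ triangulated by diagonals.

To recover $F$ from $P$ it is enough to know which sides are paired, since the orientation determines how each pair is glued. So $F$ is determined by three successive choices.
\begin{enumerate}
\item \emph{The oriented triangulated polygon $P$.} The number of possibilities is at most the Catalan number $\frac1{2v+1}\binom{4v}{2v}\leq2^{4v}$.
\item \emph{The two pairs of sides of $P$ that are glued to form $M$.} There are at most $(2v+2)^4\leq2^{4v}$ possibilities.
\item \emph{The pairing of the sides of $\partial M$.} Walk along $\partial M$ from a fixed starting vertex. Write an opening bracket when an edge of $\Gamma$ is passed for the first time, and a closing bracket when it is passed for the second time. Between the two passages the walk goes around the whole subtree beyond that edge, so paired sides correspond to matching brackets. The word therefore determines the pairing, and there are at most $2^{2v-2}$ possibilities.
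\end{enumerate}
The product of the three bounds is less than $2^{10v}$.
\end{proof}

If the torus embeds topologically into $Y$, then by Lemma \ref{l1} some triangulation of it is a subcomplex of $Y$. A given triangulation with $v$ vertices has at most $n^v$ copies in $\Dn$, and each of them lies in $Y$ with probability $(p_0p_1^3p_2^2)^v$. By Lemma \ref{l2},
$$\PP(\text{the torus embeds topologically into }Y)\leq\sum_{v\geq3}\big(2^{10}np_0p_1^3p_2^2\big)^v.$$
This tends to 0 when $np_0p_1^3p_2^2\to0$, which proves Theorem \ref{t1}(2).

\end{document}
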